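\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cs}{\mathcal S}
\newcommand{\cb}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\tH}{\tilde H}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\mm}{/\!\!/}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Integral homology of symmetric deleted joins]{Integral homology of
symmetric deleted joins and $k$-fold Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

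\begin{document}

\begin{abstract}
We determine the integral homology of the $k$-fold $(r+1)$-wise deleted join of the
infinite simplex modulo the symmetric group, for all $k$ and $r$, and we do the same for
the deleted product. The case $r=1$, with coefficients modulo $p$, is the subject of the
main theorem of Babson and Kozlov on $k$-fold Boolean algebras. Their formula turns out
to need a correction, which first appears at $k=p^2$.

If $p^{s-1}\le r<p^s$, the mod $p$ homology groups, taken together for all $k$, form a
free graded-commutative algebra. Its generators resemble Nakaoka's sequences for the
symmetric groups, except that the inequalities between the last $s$ entries are reversed.
For $r=1$ we also find the homotopy type, which is a localized Thom space, and the
integral homology of all finite $k$-fold Boolean algebras.
\end{abstract}

\maketitle

\section{Introduction}

Take $k$ faces of a simplicial complex, possibly empty, such that no vertex lies in more
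than $r$ of them. These $k$-tuples are the faces of the $k$-fold $(r+1)$-wise deleted
join, and the tuples of nonempty faces are the cells of the corresponding deleted product,
see \cite{Mat}. The symmetric group $\cs_k$ acts on both spaces, in general not freely,
and one would like to know the homology of the quotients.

We study this question for the infinite simplex, and write $X^r_k$ and $Y^r_k$ for the
quotients of the join and of the product. The space $Y^1_k$ is a classifying space of
$\cs_k$, and its mod $p$ homology was found by M.~Nakaoka, \cite{N60}. The space $X^1_k$
is the realization of the $k$-fold Boolean algebra $\cb_{\infty,k}$ of E.~Babson and
D.~Kozlov, whose main theorem, \cite[Theorem 5.5]{BK}, is a formula for its mod $p$
homology. At the other extreme, $r=k-1$, both spaces are stably desuspensions of the
layers in the symmetric power filtration of the sphere spectrum, and their homology is
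classical, see \cite{N58,Le}. We know of no computation covering the values of $r$ in
between.

We compute the integral homology of $X^r_k$ and $Y^r_k$ for all $k$ and $r$. Main
Theorem \ref{main} gives the number of cyclic summands of each order in each degree. For
example, let $p^s$ be the least power of the prime $p$ that exceeds $r$. Then $X^r_k$ has
$p$-torsion if and only if $p^s$ divides $k$, and this torsion begins with a single $\Z/p$
in degree $2k-2k/p^s-1$. For $r=1$ our mod $p$ answer agrees with that of \cite{BK} when
$k<p^2$, but is smaller when $k=p^2$. We confirm this discrepancy by a second method.

The computation goes by induction on $r$. The chains on the suspensions of the spaces
$X^r_k$, $k\ge0$, form an $E_\infty$-algebra, and the $r$th algebra arises from the
previous one by killing its component with $k=r$. This adapts the filtration of K.~Lesh,
\cite{Le}, and its description by pushouts due to G.~Arone and K.~Lesh, \cite{AL}. We
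show that in homology each nontrivial step replaces a module over the Dyer--Lashof
operations by the suspension of its module of relations, and we single out a class of
modules which is closed under this step. The relations which occur are those of the Koszul
resolution for the Dyer--Lashof algebra, familiar from the work of H.~Miller, \cite{Mi},
and from the proofs of the Whitehead conjecture by N.~Kuhn and S.~Priddy, \cite{KP,Ku}.
We derive what we need about them directly.

The sections are arranged as follows.

{\bf Section 2.} We collect the standard facts on $E_\infty$-algebras which are used later.

{\bf Section 3.} We introduce staircase modules and find the effect of killing their
generators.

{\bf Section 4.} We construct the algebras of deleted joins and deleted products as
iterated pushouts.

{\bf Section 5.} We compute their homology, prove the Main Theorem and compare it with
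\cite{BK}.

{\bf Section 6.} We identify the homotopy type of $\cb_{\infty,k}$ and treat finite
simplices. For these we find all mod $p$ homology groups unless $p\le r$ and $p\mid k$,
in which case we find them only in a range of degrees.

\section{The algebraic framework}

Throughout, $p$ is a prime and $\F=\Z/p$. Homology has coefficients in $\F$ when no others
are shown. Pushouts and tensor products of chain-level objects are derived; our reference
for these is \cite{Lu}. For $p=2$ a free graded-commutative algebra means a polynomial
algebra.

\begin{df}
An {\bf algebra} is an $E_\infty$-algebra $A=\bigoplus_{k\ge0}A(k)$ in graded
nonnegative chain complexes over $\F$. We call $k$ the {\bf rank}; it does not contribute
to signs. The homological degree of $x$ is written $|x|$. The free algebra on $V$ is
$\PP(V)=\bigoplus_j(V^{\otimes j})_{h\cs_j}$, and for a map $V\to A$ we put
$$A\mm V=A\otimes_{\PP(V)}\F,$$
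where $\PP(V)\to\F$ is zero on $V$.
\end{df}

We use the same notation over $\Z$ and in other pointed symmetric monoidal categories.

The homology of an algebra carries the Dyer--Lashof operations, \cite{May}. They are
linear and natural, and they multiply the rank by $p$. To treat all primes together, put
$P_a=Q^a$ if $p=2$, and $P_{2i}=Q^i$, $P_{2i-1}=\beta Q^i$ if $p$ is odd. Here
$\beta Q^i$ is a single operation, defined for every algebra over $\F$. Then $P_a$ raises
the degree by
$$\phi(a)=\begin{cases}(p-1)a,&a\text{ even},\\ (p-1)(a+1)-1,&a\text{ odd}.\end{cases}$$
The function $\phi$ is an increasing bijection from $\Z$ onto the set of integers
congruent to $0$ or $-1$ modulo $2(p-1)$, and it preserves parity.

Say that $x$ has {\bf polynomial type} if $p=2$ or $|x|$ is even, and write
$\theta_ex=P_{|x|+e}\,x$. Then $\theta_ex=0$ for $e<0$, and $\theta_0x=x^p$ if $x$ has
polynomial type. The element $\theta_0x$ always has polynomial type. The degree of
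$\theta_ex$ is strictly increasing both in $e$ and in $|x|$. A sequence
$I=(e_1,\dots,e_j)$, $j\ge0$, is {\bf admissible} if $e_1\ge\dots\ge e_j\ge0$. We put
$\theta_I=\theta_{e_j}\cdots\theta_{e_1}$, so that $\theta_{e_1}$ is applied first.

\begin{df}
A {\bf module} is a bigraded subspace $W$ of the homology of an algebra which lies in
positive ranks and is closed under the operations. We denote by $U(W)$ the free
graded-commutative algebra on $W$ modulo the relations $x^p=\theta_0x$, for $x$ of
polynomial type.
\end{df}

All our modules will have a basis which $\theta_0$ maps injectively into itself. Then
$U(W)$ is the free graded-commutative algebra on those basis elements which are not of the
form $\theta_0x$ with $x$ a basis element of polynomial type. We call them the {\bf free
generators}. Equivalently, $U(W)$ has a basis of {\bf restricted monomials} in all basis
elements of $W$: the exponents are less than $p$ for elements of polynomial type, and at
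most $1$ for the others.

In this notation the homology of a free algebra is described as follows.

\begin{thm}\label{free}
{\rm(\cite[I.4.1]{CLM}, \cite[IX.2.1]{BMMS})}
Let $L$ be a bigraded vector space in positive ranks and nonnegative degrees, with basis
$Y$. The elements $\theta_Iy$, with $y\in Y$ and $I$ admissible, form a basis of a module
$F(L)\subset H_*(\PP(L))$, and $H_*(\PP(L))=U(F(L))$.
\end{thm}

The bar construction gives a natural first quadrant multiplicative spectral sequence
\begin{equation}\label{bar}
E^2=\Tor^{H_*(\PP(V))}(H_*(A),\F)\ \Longrightarrow\ H_*(A\mm V).
\end{equation}
Suppose that $A=\F$ and that $V$ lies in positive degrees. Then $\PP(V)$ is the algebra of
chains on $\Omega^\infty\Sigma^\infty$ of a wedge of spheres, see \cite[Theorem 2.1]{Ku},
and \eqref{bar} is the Rothenberg--Steenrod spectral sequence, \cite{RS}, which is a
spectral sequence of Hopf algebras. For $x$ of positive degree, the class $[x]$ in
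filtration $1$ represents the homology suspension $\sigma x$. Suspension commutes with the
operations up to sign, \cite[I.1.1]{CLM}, that is,
\begin{equation}\label{susp}
\sigma\theta_ex=\pm\theta_{e-1}\sigma x .
\end{equation}
In particular $\sigma\theta_0x=0$.

Recall that $\Tor(\F,\F)$ over a free graded-commutative algebra is a tensor product with
one factor for each generator $x$. The factor is an exterior algebra $\Lambda[x]$ on $[x]$
if $x$ has polynomial type, and otherwise a divided power algebra $\Gamma[x]$ with basis
$\gamma_j[x]$, $j\ge0$. The next differential is due to Ligaard and Madsen, \cite{LM}. We
include the short proof of the case we need.

\begin{lm}\label{diff}
Let $p$ be odd, let $A=\F$, and let $V$ be spanned by one element $x$ of odd degree. In
\eqref{bar} we have $d^i=0$ for $2\le i<p-1$, and there is $\lambda\ne0$ such that
$$d^{p-1}\gamma_j[x]=\lambda\,[\theta_0x]\,\gamma_{j-p}[x]\qquad\text{for all }j\ge p.$$
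\end{lm}

\pr The primitives of $E^2$ have filtration $1$, and the filtration of an indecomposable is
a power of $p$. In the lowest degree where it is nonzero, the first nonzero differential
takes an indecomposable to a primitive. So its length is at least $p-1$.

Give $x$ rank $1$. In rank $p$ the term $E^2$ has the basis $\gamma_p[x]$ and
$[\theta_ex]$, $e\ge0$. Since $\sigma\theta_0x=0$, the class $[\theta_0x]$ is a boundary,
which proves the formula for $j=p$. For $j>p$, induction and the coproduct
$\gamma_j\mapsto\sum\gamma_i\otimes\gamma_{j-i}$ show that the difference of the two sides
is primitive. It has filtration $j-p+1>1$, so it vanishes. \qed

\medskip
Finally, we need the higher Bocksteins $\beta_m$, where $\beta_1=\beta$.

\begin{thm}\label{bock}
{\rm(\cite[Propositions 2.3 and 6.8]{May})}
Suppose that $A$ is the reduction of an algebra over $\Z$. Its Bockstein spectral sequence
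is multiplicative, and $\beta P_a=P_{a-1}$ for even $a$. If $|y|$ is even and $\beta_my$ is
defined, then $\beta_{m+1}(y^p)$ is defined, and
$$\beta_{m+1}(y^p)=\begin{cases}
y\,\beta y+\theta_1\beta y,& p=2\text{ and }m=1,\\
y^{p-1}\beta_my,&\text{otherwise.}\end{cases}$$
\end{thm}

\section{Staircase modules and their relations}

\begin{df}\label{stair}
A module $W$ is a {\bf staircase module} of rank $w$ if it contains a totally ordered set
$Y$ of homogeneous elements of rank $w$, finite in each degree, with integers $h(y)\ge0$,
$y\in Y$, such that:
\begin{enumerate}
\item the elements $\theta_Iy$, where $y\in Y$ and $I$ is admissible with all entries at
most $h(y)$, form a basis of $W$;
\item if $e>h(y)$, then $\theta_ey$ is a linear combination of basis elements
$\theta_{e'}y'$ with $y'>y$.
\end{enumerate}
We call the elements of $Y$ the {\bf roots} of $W$, and $h(y)$ the {\bf height} of $y$.
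\end{df}

Let $W\subset H_*(A)$ be a staircase module, and let $L$ be the span of its roots. We
obtain a map $\PP(L)\to A$ and a surjection $F(L)\to W$. Its kernel $K$ is the {\bf relation
module} of $W$. Denote by $F_{>y}\subset F(L)$ the module generated by the roots $y'>y$. For
every $e>h(y)$, condition (2) provides an element
$$\rho(y,e)\in K,\qquad \rho(y,e)\equiv\theta_ey \pmod{F_{>y}}.$$
The following lemma is an analogue of Schreyer's theorem on the syzygies of a Gr\"obner
basis, see \cite[Theorem 15.10]{Ei}.

\begin{lm}\label{syz}
$K$ is a staircase module of rank $pw$. Its roots are the $\rho(y,e)$, ordered
lexicographically, and $\rho(y,e)$ has height $e$. Moreover $U(F(L))=U(K)\otimes U'$, where
the subalgebra $U'$ maps isomorphically onto $U(W)$.
\end{lm}

\pr For $y\in Y$ and an admissible $I=(e_1,\dots,e_j)$ define an element of $F(L)$ by
$$g(I,y)=\begin{cases}
\theta_Iy,& j=0\text{ or }e_1\le h(y)\quad\text{(first kind)},\\
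\theta_{e_j}\cdots\theta_{e_2}\rho(y,e_1),& e_1>h(y)\quad\text{(second kind)}.
\end{cases}$$
Then $g(I,y)\equiv\theta_Iy$ modulo $F_{>y}$, and only finitely many $y$ occur in a given
degree. By Theorem \ref{free} the $g(I,y)$ form a basis of $F(L)$, and the $g(I,y')$ with
$y'>y$ form a basis of $F_{>y}$. The elements of the first kind map to a basis of $W$, and
those of the second kind lie in $K$. Hence the latter form a basis of $K$, which is
condition (1). The operation $\theta_0$ maps each kind injectively into itself. This gives
the last assertion, with $U'$ generated by the elements of the first kind.

To check (2), let $f>e>h(y)$. By Theorem \ref{free}, applied to the span of $y$,
$$\theta_f\theta_ey=\sum_{a\le b}c_{ab}\,\theta_a\theta_by .$$
Only terms with $b>e$ occur, since for $a\le b\le e<f$ the degree of $\theta_a\theta_by$ is
too small. Therefore
$$\theta_f\rho(y,e)-\sum c_{ab}\,\theta_a\rho(y,b)\in K\cap F_{>y}.$$
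This intersection is spanned by the $g(I,y')$ of the second kind with $y'>y$. So
$\theta_f\rho(y,e)$ is a combination of basis elements whose roots are greater than
$\rho(y,e)$. \qed

\begin{prop}\label{step}
Let $A$ be an algebra with $H_*(A)=Z\otimes U(W)$, where $Z\subset H_0(A)$ is a subalgebra
and $W$ is a staircase module of rank $w$. Let $L$ be the span of the roots of $W$. Then
$$H_*(A\mm L)=Z\otimes U(W'),$$
where $W'$ is a staircase module of rank $pw$. It has one root, of degree $|\theta_ey|+1$
and height $e-1$, for each root $y$ of $W$ and each $e>h(y)$.
\end{prop}

\pr Let $G$ be the set of those basis elements of $K$ which are not obtained by applying
$\theta_0$ to another basis element. By Lemma \ref{syz}, the spectral sequence \eqref{bar}
for $A\mm L$ has
$$E^2=Z\otimes\Tor^{U(K)}(\F,\F).$$

We compare it with the spectral sequences of free algebras. If $N\subset K$ is a bigraded
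subspace, then the composite $N\to\PP(L)\to A$ is zero in homology, hence null-homotopic.
A null-homotopy gives a map from the diagram $\F\leftarrow\PP(N)\to\F$ to the diagram
$A\leftarrow\PP(L)\to\F$. We obtain a map of algebras
$$\psi_N:\F\mm N\to A\mm L$$
and a map of spectral sequences, induced on $E^2$ by $F(N)\to K$. Note that $K$, and hence
$N$, lies in positive degrees.

If $p=2$, then $E^2=Z\otimes\bigotimes_{x\in G}\Lambda[x]$. It is generated in filtrations
$0$ and $1$, so $E^2=E^\infty$. If $p$ is odd, the free generators of $U(K)$ are the
elements of $G$ and the $\theta_0x$ with $x\in G$ of odd degree. Thus
$$E^2=Z\otimes\bigotimes_{x\in G,\ |x|\text{ even}}\Lambda[x]\ \otimes
\bigotimes_{x\in G,\ |x|\text{ odd}}\bigl(\Gamma[x]\otimes\Lambda[\theta_0x]\bigr).$$
Taking for $N$ the span of one odd $x$, we see that the $\gamma_j[x]$ survive to $E^{p-1}$
and have there the differentials of Lemma \ref{diff}. So $E^2=E^{p-1}$, and in $E^p$ each
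factor $\Gamma[x]\otimes\Lambda[\theta_0x]$ is replaced by the span of
$1,[x],\dots,[x]^{p-1}$. Now $E^p$ is generated in filtrations $0$ and $1$, so
$E^p=E^\infty$.

For every $p$ we conclude that $E^\infty$ is the free $Z$-module on the restricted
monomials in the classes $[x]$, $x\in G$, where $[x]$ has degree $|x|+1$.

Next let $N$ be the span of the roots of $K$, so that $F(N)\to K$ is onto. For $x\in K$
choose a preimage $\tilde x\in F(N)$ and put $\tau x=(\psi_N)_*\sigma\tilde x$. This element
has filtration at most $1$ and is represented by $[x]$. It does not depend on $\tilde x$.
Indeed, if $x=0$, then it has filtration $0$ and so lies in $Z$; but it has positive degree,
so it vanishes. Thus $\tau:K\to H_*(A\mm L)$ is a linear map, and \eqref{susp} gives
$$\tau\theta_e=\pm\theta_{e-1}\tau,\qquad \tau\theta_0=0.$$

It follows that $W'=\tau K$ is a module spanned by $\tau G$, and $\tau G$ is linearly
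independent by the description of $E^\infty$. Every root $\rho(y,e)$ has height $e\ge1$, and
$G$ consists of the $\theta_I\rho(y,e)$ with $I$ admissible and all entries of $I$ between
$1$ and $e$. Hence, up to signs, $\tau G$ consists of the $\theta_I\tau\rho(y,e)$ with $I$
admissible and all entries between $0$ and $e-1$. This is condition (1) of Definition
\ref{stair} for $W'$. Condition (2) follows by applying $\tau$ to condition (2) for $K$.
Finally, the restricted monomials in $\tau G$ form a $Z$-basis of $H_*(A\mm L)$, because
they represent such a basis of $E^\infty$. So $Z\otimes U(W')\to H_*(A\mm L)$ is an
isomorphism. \qed

\section{How to build symmetric deleted joins by pushouts}

It is convenient to write points of deleted joins as matrices.

\begin{df}
Let $1\le n\le\infty$. Consider the nonnegative real $k\times n$ matrices with finitely many
nonzero entries, at most $r$ of them in each column. The {\bf deleted join} $\tX^r_{n,k}$ of
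the simplex on $n$ vertices consists of those whose entries sum to $1$. The {\bf deleted
product} $\tY^r_{n,k}$ consists of those in which every row sums to $1$. The group $\cs_k$
permutes the rows, and the orbit spaces are $X^r_{n,k}$ and $Y^r_{n,k}$. When $n=\infty$ we
use the weak topology and omit $n$.
\end{df}

After barycentric subdivision, $\tX^r_{n,k}$ and $\tY^r_{n,k}$ are $\cs_k$-CW complexes.

\begin{lm}\label{fix}
Let $H$ be a subgroup of $\cs_k$. The fixed set $(\tX^r_k)^H$ is contractible if some orbit of
$H$ on $[k]$ has at most $r$ elements. The fixed set $(\tY^r_k)^H$ is contractible if all
orbits have at most $r$ elements. In the remaining cases these sets are empty.
\end{lm}

\pr In a fixed matrix the rows in one orbit are equal, so they vanish if the orbit has more
than $r$ elements. This gives the empty cases. In the other cases, a compact subset of the
fixed set uses finitely many columns, and there is a fixed matrix which uses none of these
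columns. The straight-line homotopy to that matrix contracts the subset within the fixed
set. \qed

\medskip
Thus $\tX^r_k$ and $\tY^r_k$ are universal spaces for two families of subgroups. Such a space
is determined by its family up to equivariant homotopy equivalence, and each of its
equivariant self-maps is equivariantly homotopic to the identity, see \cite[I.6]{tD}.

The cellular chains of an orbit space are the coinvariants of the cellular chains. So for a
subgroup $H\subset\cs_k$ and an $\cs_k$-CW complex $T$ there is a natural transfer
$H_*(T/\cs_k;\Z)\to H_*(T/H;\Z)$, whose composite with the projection is multiplication by the
index of $H$.

\begin{crl}\label{tr}
Let $k,r\ge1$. Then $\binom ki$ annihilates $\tH_*(X^r_k;\Z)$ for $1\le i\le\min(r,k)$, and
$k!$ annihilates $\tH_*(Y^r_k;\Z)$.
\end{crl}

\pr By Lemma \ref{fix}, $\tX^r_k$ is $(\cs_i\times\cs_{k-i})$-equivariantly contractible, and
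$\tY^r_k$ is contractible. Apply the transfer. \qed

\medskip
In the next statement $t$ has rank $1$ and degree $0$. Part (b) is a chain-level version of the
filtration in \cite{Le,AL}.

\begin{prop}\label{push}
There are algebras $B_r$, $r\ge0$, and $M_r$, $r\ge1$, over $\Z$ such that $B_r(k)$ is
equivalent to the reduced chains on the unreduced suspension of $X^r_k$, $M_r(k)$ is equivalent
to the chains on $Y^r_k$, and:

{\rm(a)} $B_0=\Z[t]$, and $B_r\simeq B_{r-1}\mm B_{r-1}(r)$ for $r\ge1$;

{\rm(b)} $M_1=\PP(t)$, and $M_r\simeq M_{r-1}\mm\overline M_{r-1}(r)$ for $r\ge2$, where
$\overline M_{r-1}(r)\to M_{r-1}(r)$ is the inclusion of the reduced chains.
\end{prop}

\pr We make the construction before passing to orbits. Consider the functors $\bA$ from finite
sets and bijections to pointed simplicial sets, with the product
$$(\bA\otimes\bA')(S)=\bigvee_{S=S_1\sqcup S_2}\bA(S_1)\wedge\bA'(S_2).$$
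Write $\bA(k)$ for the value on $[k]$, and also for the part of $\bA$ supported on sets of size
$k$. The cofibrations are the monomorphisms. The weak equivalences are the maps which induce
weak equivalences on $\bA(k)^H$ for all $k$ and all subgroups $H\subset\cs_k$. This is the
product of the usual equivariant model categories.

Fix $H\subset\cs_k$, and let $O$ be the set of its orbits on $[k]$. Let $\mathcal D$ be the
category of families of pointed simplicial sets indexed by the subsets $T\subset O$, with the
product given by the same formula. Define a functor to $\mathcal D$ by
$$(\Phi\bA)(T)=\bA\Bigl(\bigcup_{o\in T}o\Bigr)^H .$$
A wedge summand of $\bA\otimes\bA'$ has fixed points other than the base point only if $S_1$
and $S_2$ are $H$-invariant. Hence $\Phi$ is symmetric monoidal. It also preserves weak
equivalences, wedges and pushouts along monomorphisms. Letting $H$ vary, we see that the
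pushout-product axiom holds, so our model category defines a presentably symmetric monoidal
$\infty$-category. On it $\Phi$ induces a symmetric monoidal functor which preserves colimits.
So does the left Quillen functor $\bA\mapsto(\bA(k)/\cs_k)_k$, and so does its composite $\Psi$
with reduced integral chains. Consequently $\Phi$ and $\Psi$ commute with $\PP$ and with
pushouts of $E_\infty$-algebras.

Let $\bN$ be the commutative monoid with all values $S^0$. Define $\bB_0=\bN$ and
$\bB_r=\bB_{r-1}\mm\bB_{r-1}(r)$. Let $\bM_0$ be the unit, and define $\bM_r$, with its map to
$\bN$, as the pushout of
$$\bM_{r-1}\longleftarrow\PP(\bM_{r-1}(r))\longrightarrow\PP(\bN(r)).$$
Put $B_r=\Psi\bB_r$ and $M_r=\Psi\bM_r$. It remains to identify these objects, which we do on
fixed points.

For $O'\subset O$, let $e_{O'}\in\mathcal D$ have the value $S^0$ on the singletons $\{o\}$,
$o\in O'$, and be trivial elsewhere. A symmetric group acts freely and transitively on the
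orderings of a set. Therefore $\PP(e_{O'})(T)\simeq S^0$ if $T\subset O'$, and
$\PP(e_{O'})(T)$ is contractible otherwise. In particular $\Phi\bN\simeq\PP(e_O)$. Write
$e_{>r}$, $e_{=r}$, $e_{\le r}$ when $O'$ consists of the orbits of the indicated sizes.

We claim that the composite $\PP(e_{>r})\to\Phi\bN\to\Phi\bB_r$ is an equivalence. This holds
for $r=0$. If it holds for $r-1$, then $\Phi\bB_{r-1}\simeq\PP(e_{=r})\otimes\PP(e_{>r})$ and
$\Phi(\bB_{r-1}(r))\simeq e_{=r}$. The pushout removes the first factor, which proves the claim.
Now evaluate at $T=O$. The map $S^0\to\bB_r(k)^H$ is an equivalence if all orbits of $H$ have
more than $r$ elements, and its target is contractible otherwise. By Lemma \ref{fix} the same is
true of the mapping cone $C$ of $(\tX^r_k)_+\to S^0$. Hence the maps
$$C\longrightarrow C\wedge\bB_r(k)\longleftarrow\bB_r(k)$$
are equivalences on all fixed sets. Since $C/\cs_k$ is the unreduced suspension of $X^r_k$,
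this identifies $B_r(k)$ and proves (a).

Similarly, $\Phi\bM_r\simeq\PP(e_{\le r})$ over $\Phi\bN$. Indeed, if this holds for $r-1$, then
$\Phi(\bN(r))\simeq\Phi(\bM_{r-1}(r))\vee e_{=r}$, and so
$\Phi\bM_r\simeq\Phi\bM_{r-1}\otimes\PP(e_{=r})$. Thus $\bM_r(k)^H\to S^0$ is an equivalence if
all orbits of $H$ have at most $r$ elements, and its source is contractible otherwise. By Lemma
\ref{fix} the maps
$$(\tY^r_k)_+\longleftarrow(\tY^r_k)_+\wedge\bM_r(k)\longrightarrow\bM_r(k)$$
are equivalences on all fixed sets, which identifies $M_r(k)$. Clearly $M_1=\PP(t)$. For
$r\ge2$, the complex $\Psi(\bN(r))=\Z$ is the cofibre of $\overline M_{r-1}(r)\to M_{r-1}(r)$.
Since $\PP$ preserves pushouts, (b) follows. \qed

\section{An application: homology for the infinite simplex}

Given $r\ge0$, let $s$ be the least integer $s\ge0$ with $p^s>r$. So $p^{s-1}\le r<p^s$ when
$r\ge1$. We write $H_*(B_r)$ and $H_*(M_r)$ for the homology with coefficients in $\F$.

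\begin{df}\label{Q}
For $s\ge1$ and $c\in\{s-1,s\}$, let $Q_{s,c}(p)$ be the set of all sequences
$J=(j_1,\dots,j_l)$ of positive integers, $l\ge s$, such that:
\begin{enumerate}
\item $j_i\equiv0$ or $-1\pmod{2(p-1)}$ for all $i$;
\item $j_i\le pj_{i+1}$ for $1\le i\le l-s$, and $j_i>pj_{i+1}$ for $l-s<i<l$;
\item if $l>s$, then $j_1>(p-1)(j_2+\dots+j_l+c)$.
\end{enumerate}
The degree and the rank of $J$ are
$$D(J)=j_1+\dots+j_l+c,\qquad R(J)=p^l.$$
Let $U_{s,c}$ be the free graded-commutative $\F$-algebra on $Q_{s,c}(p)$, and let
$U_{s,c}(k,d)$ be its part of rank $k$ and degree $d$.
\end{df}

The set $Q_{1,0}(p)$ is Nakaoka's set $Q(p)$ from \cite{N60}.

\begin{prop}\label{modp}
For $r\ge1$ there are isomorphisms of bigraded algebras
$$H_*(B_r)\cong U_{s,s},\qquad H_*(M_r)\cong\F[t]\otimes U_{s,s-1}.$$
\end{prop}

\pr The elements $t^{p^i}$ span a staircase module $W_0\subset H_*(B_0)=\F[t]$ with the single
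root $t$, of height $0$, and $H_*(B_0)=U(W_0)$. We show by induction on $r$ that
$H_*(B_r)=U(W_s)$ for a staircase module $W_s$ of rank $p^s$. Suppose that $H_*(B_{r-1})=U(W_i)$,
where $p^i$ is the least power of $p$ with $p^i\ge r$. If $r<p^i$, then the part of rank $r$ is
zero, and $B_{r-1}\to B_r$ is a mod $p$ equivalence by Proposition \ref{push}. If $r=p^i$, then
this part is the span of the roots, and Proposition \ref{step} gives $H_*(B_r)=U(W_{i+1})$ with
$W_{i+1}=W_i'$.

For deleted products we start from Lemma \ref{syz}. It gives $H_*(M_1)=\F[t]\otimes U(K_0)$,
where $K_0$ is the relation module of $W_0$. The homology of $\overline M_{r-1}(r)$ is the part
of $H_*(M_{r-1})$ of rank $r$ and positive degree. So the same induction applies with
$Z=\F[t]$.

In both cases the homology is $Z\otimes U(W)$, where $W$ arises from $W_0$ by passing $s$ times
to relations. The map $\tau$, which raises the degree and lowers the height of a root by $1$, is
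applied $c$ times, with $c=s$ for joins and $c=s-1$ for products.

It remains to list the free generators. Extend the height to all basis elements of a staircase
module by letting $h(\theta_Iy)$ be the last entry of a nonempty $I$, and put $b(x)=|x|+h(x)$.
Then $b(t)=0$, and $\tau$ does not change $b$. New elements arise in two ways.

\smallskip
(A) A root $y$ and an integer $a>b(y)$ give a root of the relation module, of degree
$|y|+\phi(a)$.

(B) A basis element $x$ and an integer $a$ with $|x|\le a\le b(x)$ give the basis element $P_ax$.
\smallskip

\noindent In both cases the new element has $b=a+\phi(a)$. This equals $pa$ for even $a$ and
$p(a+1)-2$ for odd $a$. So $b$ is always even, and the formula for $\phi$ gives
\begin{equation}\label{adm}
a'\le a+\phi(a)\iff\phi(a')\le p\,\phi(a).
\end{equation}

Label $t$ by the empty sequence, and at each step (A) or (B) put $\phi(a)$ in front of the
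label. A basis element of $W$ results from $s$ steps (A) followed by $l-s$ steps (B). If its
label is $J$, it has degree $D(J)$ and rank $R(J)$. By \eqref{adm}, the inequalities involving
$b$ say that $j_l>0$ and that condition (2) of Definition \ref{Q} holds. They also force
$a-|x|$ to decrease weakly along the steps (B). So the inequality $a\ge|x|$ has to be imposed
only at the last of these steps, where $|x|=j_2+\dots+j_l+c$. Finally,
$\phi(a)\ge(p-1)|x|$ if and only if $a\ge|x|$, with equality exactly when $a=|x|$ and $x$ has
polynomial type. Hence the free generators are labelled bijectively by $Q_{s,c}(p)$. \qed

\medskip
We turn to the integral homology. Let $Q^{\rm ev}_{s,c}(p)$ consist of those $J\in Q_{s,c}(p)$
for which both $j_1$ and $D(J)$ are even. Define
\begin{align*}
f^{s,c}_1(u,z)&=\sum_{k,d}\dim U_{s,c}(k,d)\,u^kz^d,\\
f^{s,c}_m(u,z)&=\prod_{J\in Q^{\rm ev}_{s,c}(p)}
\frac{1+u^{p^{m-1}R(J)}z^{p^{m-1}D(J)-1}}{1-u^{p^{m-1}R(J)}z^{p^{m-1}D(J)}}\qquad(m\ge2).
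\end{align*}
The proof of the next lemma is modelled on May's computation for
$\Omega^\infty\Sigma^\infty$, see \cite[I.4]{CLM}.

\begin{lm}\label{pages}
Let $r\ge1$. The $m$th term of the Bockstein spectral sequence has Poincar\'e series
$f_m^{s,s}$ for $B_r$, and $f_m^{s,s-1}/(1-u)$ for $M_r$.
\end{lm}

\pr The case $m=1$ is Proposition \ref{modp}, and we keep the notation of its proof. The maps
$B_r\to B_{p^s-1}$ and $M_r\to M_{p^s-1}$ are mod $p$ equivalences, so we may assume that
$r=p^s-1$.

Let $L$ be the span of the roots of $W$. Up to a shift it is the reduced homology of $X^r_{p^s}$
or of $Y^r_{p^s}$. These two spaces are homotopy equivalent, since both conditions in Lemma
\ref{fix} now say that $H$ is not transitive. The number $\binom{p^s}{p^{s-1}}$ is not divisible
by $p^2$. So by Corollary \ref{tr} their reduced $p$-local homology is annihilated by $p$, and
$(L,\beta)$ is an acyclic complex.

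Let $V$ be the span of all free generators of $U(W)$ except, when $p=2$, those of the form
$\theta_1x$ with $|x|$ odd. For a fixed basis element $x$, the values of $a$ in step (B) which give
generators of $V$ fill an interval. If it is not empty, it begins at an odd number and ends at the
even number $b(x)$. By Theorem \ref{bock}, $V$ is therefore an acyclic complex under $\beta$.
Choose a bihomogeneous basis of $V$ consisting of pairs $y$, $x=\beta y$.

The bidegrees of the elements $y$ are determined by the Poincar\'e series of $V$. The labels of
the generators of $V$ are matched in pairs by replacing an even $j_1$ with $j_1-1$. For $l>s$ we
have just seen this, and for $l=s$ it holds because the range of $a$ in step (A) begins at an odd
number. The omitted generators have odd degree. Hence the $y$ of even degree correspond to the
elements of $Q^{\rm ev}_{s,c}(p)$, with the same ranks and degrees.

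{\bf Case 1: $p$ is odd.} The complex $E^1$ is the tensor product of $Z$ and the free
graded-commutative algebras on the pairs $y,x$. If $|y|$ is odd, such a factor has homology $\F$.
If $|y|$ is even, its homology is $\F[y^p]\otimes\langle1,y^{p-1}x\rangle$, and
$\beta_2(y^p)=y^{p-1}x$.

{\bf Case 2: $p=2$.} A basis element of odd degree has odd height, because $b$ is even. So
$\theta_1$ takes it to a free generator, again of odd degree. The omitted generators are thus the
iterates of $\theta_1$ on the generators of $V$ of odd degree. Since $\theta_1$ is linear, $E^1$ is
the tensor product of $Z$ and one algebra $\F[y,x,v_1,v_2,\dots]$ for each pair. Here $v_0$ is the
member of the pair which has odd degree, and $v_{i+1}=\theta_1v_i$. By Theorem \ref{bock},
$\beta v_{i+1}=v_i^2$. The subcomplexes
$$C=\F[x]\otimes\langle1,y\rangle,\qquad C_i=\F[v_i^2]\otimes\langle1,v_{i+1}\rangle$$
all have homology $\F$. If $|y|$ is odd, our factor is $C\otimes\bigotimes_{i\ge0}C_i$ and has
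homology $\F$. If $|y|$ is even, then $v_1+xy$ is a cycle, and the factor is
$$\F[y^2]\otimes\langle1,v_1+xy\rangle\otimes C\otimes\bigotimes_{i\ge1}C_i .$$
Its homology is $\F[y^2]\otimes\langle1,v_1+xy\rangle$, and $\beta_2(y^2)=v_1+xy$.

In both cases we have proved, for $m=2$, that
$$E^m=Z\otimes\bigotimes_{|y|\text{ even}}
\Bigl(\F[y^{p^{m-1}}]\otimes\langle1,\beta_m(y^{p^{m-1}})\rangle\Bigr).$$
Theorem \ref{bock} carries this formula from $m$ to $m+1$, and the lemma follows. \qed

\begin{mthm}\label{main}
Let $k,r\ge1$, let $p$ be a prime, and let $p^{s-1}\le r<p^s$.

{\rm(a)} For all $q$,
$$\tH_q(X^r_k;\F)\cong U_{s,s}(k,q+1),\qquad
H_q(Y^r_k;\F)\cong\bigoplus_{i\le k}U_{s,s-1}(i,q).$$

{\rm(b)} The groups $\tH_q(X^r_k;\Z)$ and $\tH_q(Y^r_k;\Z)$ are finite. For $m\ge1$, the numbers of
their cyclic summands $\Z/p^m$ are, respectively, the coefficient of
$$u^kz^{q+1}\ \text{ in }\ \frac{f^{s,s}_m-f^{s,s}_{m+1}}{1+z}
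\qquad\text{and of}\qquad
u^kz^{q}\ \text{ in }\ \frac{f^{s,s-1}_m-f^{s,s-1}_{m+1}}{(1+z)(1-u)}.$$
\end{mthm}

\pr Part (a) follows from Propositions \ref{push} and \ref{modp}. The reduced integral groups are
annihilated by $k!$ by Corollary \ref{tr}. By (a) their reductions modulo every prime are finite,
so they are finite. A summand $\Z/p^m$ in degree $d$ contributes $z^d+z^{d+1}$ to the first $m$
terms of the Bockstein spectral sequence, and nothing to the later ones. So (b) follows from Lemma
\ref{pages}. \qed

\begin{crl}\label{cor}
The homology of $X^r_k$ has $p$-torsion if and only if $p^s$ divides $k$. Suppose that it does, and
let $p^v$ be the largest power of $p$ dividing $k$.

{\rm(a)} The first group with $p$-torsion is $\tH_{2k-2k/p^s-1}(X^r_k;\Z)$, and its $p$-primary part
is $\Z/p$.

{\rm(b)} The exponent of the $p$-primary part of $\tH_*(X^r_k;\Z)$ is $p^{v-s+1}$ if $p\le r$, and
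$p^{\max(1,v-1)}$ if $p>r$.
\end{crl}

\pr All ranks in $U_{s,s}$ are multiples of $p^s$. Taking the least possible $a$ in every step (A)
gives the unique root $x$ of $W_s$ of least degree. All roots along the way have height $0$, and
each step, followed by $\tau$, changes the degree from $d$ to $d+\phi(d+1)+1=p(d+2)-2$. So
$|x|=2p^s-2$, and $x$ generates a polynomial algebra. This proves the first assertion.

A step (B) multiplies the degree by at least $p$, and by more than $p$ if it produces a free
generator. Hence every other free generator has a greater ratio of degree to rank than $x$. Putting
$i=k/p^s$, we see that $x^i$ spans the lowest nonzero group in rank $k$. Since $(L,\beta)$ is
acyclic, $x=\beta y$ for some $y$. Then $x^i=\beta(yx^{i-1})$, which proves (a).

For $m\ge2$, the series $f^{s,s}_m$ involves $u^k$ if and only if $p^{m-1}R$ divides $k$, where $R$
is the least rank in $Q^{\rm ev}_{s,s}(p)$. If $s\ge2$, then $R=p^s$, because the parities of $j_1$
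and $j_2$ can be chosen freely in a sequence of length $s$. If $s=1$, a sequence $(j_1)$ has degree
$j_1+1$ and does not qualify. But for large odd $j_2$ satisfying (1) there is a multiple $j_1$ of
$2(p-1)$ with $(p-1)(j_2+1)<j_1\le pj_2$, so $R=p^2$. This proves (b). \qed

\medskip
For example, let $p=r=2$. The generators of rank $4$ are the pairs with $j_1>2j_2$. The first one is
$(3,1)$, of degree $6$, and the first one in $Q^{\rm ev}_{2,2}(2)$ is $(6,2)$, of degree $10$. So
the reduced homology of $X^2_8$ begins with $\Z/2$ in degree $11$, and the first $\Z/4$ occurs in
degree $18$.

\medskip
{\bf Note.} For $r=1$, the formula of \cite[Theorem 5.5]{BK} uses all of Nakaoka's sequences
$Q_{1,0}(p)$, with their degrees raised by $1$. Main Theorem \ref{main} uses only the subset
$Q_{1,1}(p)$. The two sets have the same sequences of length $1$, so the formulas agree for $k<p^2$.
They differ for $k=p^2$, because $Q_{1,1}(p)$ omits $(2,1)$ if $p=2$, and omits
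$(2(p-1)^2-1,\,2p-3)$ if $p$ is odd. In the latter case the omitted class is the target of the
differential of Lemma \ref{diff}.

The first two instances can be checked with Theorem \ref{fin}(a) below, whose proof uses only Lemma
\ref{fix} and Corollary \ref{tr}. It gives $H_3(X^1_4;\Z/2)\cong H_0(\cs_4;\Z/2)$, which has dimension
$1$, whereas the formula of \cite{BK} gives $2$. It also identifies $H_{10}(X^1_9;\Z/3)$ with
$H_2(\cs_9;\mathrm{sgn}\otimes\Z/3)$. This is a summand of $H_2(A_9;\Z/3)$, which vanishes because the
alternating group $A_9$ is perfect with Schur multiplier $\Z/2$. The formula of \cite{BK} gives a
nonzero class here, coming from $(7,3)$.

\section{Finite simplices and the $k$-fold Boolean algebras}

The $k$-fold Boolean algebra $\cb_{n,k}$ of \cite{BK} is the poset of unordered $k$-tuples of
disjoint, possibly empty, finite subsets of $[n]$. Without its least element it is the face poset of
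the regular CW complex $X^1_{n,k}$.

Let $T_k$ be the Thom space of the bundle over $B\cs_k$ associated with the standard representation
$\R^k/\R$. Let $\chi_r$ be the character of the $r$th exterior power of this representation. Put
$$g_d(u,z)=\sum_{j,q\ge0}\dim\tH_q\bigl((S^d)^{\wedge j}/\cs_j\bigr)\,u^jz^q .$$
These series are known explicitly from the homology of symmetric products of spheres, see
\cite{N58,Mg}.

\begin{thm}\label{fin}
Let $k,r\ge1$, $p^{s-1}\le r<p^s$ and $n<\infty$.

{\rm(a)} For $k\ge2$ we have $T_k\simeq X^1_k\vee\Sigma X^1_{k-1}$. For $k\ge3$, the space $X^1_k$ is
the localization of $T_k$ at the set of primes dividing $k$. If $p\mid k$, then
$$\tH_q(X^1_k;\Z_{(p)})\cong H_{q-k+1}(\cs_k;\mathrm{sgn}\otimes\Z_{(p)}),$$
and likewise with coefficients in $\F$.

{\rm(b)} Let $\kappa=\lfloor r/p^{s-1}\rfloor$. Then
$\tH_q(X^r_{n,k};\Z_{(p)})\cong\tH_q(X^r_k;\Z_{(p)})$ for $q\le\kappa n-2$.

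{\rm(c)} The group $\tH_q(X^r_{n,k};\Z)$ is zero for $q\ge rn$. For $q=rn-1$ it is free of rank
$\frac1{k!}\sum_{\pi\in\cs_k}\chi_r(\pi)^n$.

{\rm(d)} If $p\nmid k$, then $\dim\tH_q(X^r_{n,k};\F)$ is the coefficient of
$u^k(x_1\cdots x_n)^rz^{q+1}$ in
$$\prod_{i=1}^n\frac1{1+zx_i}\ \prod_{A\subset[n]}g_{|A|}\Bigl(u\prod_{i\in A}x_i,\,z\Bigr).$$
\end{thm}

If $p>r$, then $\kappa=r$, so (b), (c) and the Main Theorem give all $p$-local homology groups of
$X^r_{n,k}$. In particular they give the integral homology of every $\cb_{n,k}$. For $r=1$ the
reduction to $n=\infty$ is already in \cite[Theorem 6.2(b)]{BK}.

\medskip
\pr (a) We omit the superscript $1$. Identify $X_{k-1}$ with the subspace of $X_k$ represented by the
matrices with a zero row. A matrix with no zero row is determined by its normalized rows, which form a
point of $\tY_k$, and by its row sums, which form an interior point of the simplex $\Delta^{k-1}$. The
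space $\tY_k$ is contractible, and $\cs_k$ acts freely on it. So
$$X_k/X_{k-1}\cong\bigl((\tY_k)_+\wedge\Delta^{k-1}/\partial\Delta^{k-1}\bigr)/\cs_k\simeq T_k .$$

The inclusion $X_{k-1}\to X_k$ is null-homotopic. Indeed, the map which shifts all columns one place to
the right is equivariantly homotopic to the identity of $\tX_{k-1}$, by Lemma \ref{fix}. After this
shift, move along straight lines to the matrix whose only nonzero entry is in row $k$ and column $1$.
This homotopy stays in $\tX_k$ and is $\cs_{k-1}$-equivariant. The splitting follows.

By Corollary \ref{tr}, the reduced homology of $X_k$ is annihilated by $k$, and that of $X_{k-1}$ by
$k-1$. The Thom isomorphism now gives the formula for the homology. For $k\ge3$, the space $T_k$ and
its retract $X_k$ are simply connected, so the retraction $T_k\to X_k$ is the stated localization.

(b) The space $\tX^r_{n,k}$ is the join of $n$ copies of the $(r-1)$-skeleton $S$ of the simplex on
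$[k]$. Let $G$ be a Sylow $p$-subgroup of $\cs_k$, and let $H\subset G$. The fixed set $S^H$ is a
simplicial complex whose faces are the sets of $H$-orbits of total size at most $r$. Each of its
vertices is an orbit of size at most $p^{s-1}$, so any set of at most $\kappa$ vertices is a face. If
$S^H$ is nonempty, it is therefore $(\kappa-2)$-connected, and $(\tX^r_{n,k})^H$ is
$(\kappa n-2)$-connected.

Hence all nonempty fixed sets can be made contractible by attaching $G$-cells of dimension at least
$\kappa n$ to $\tX^r_{n,k}$. By Lemma \ref{fix} the result is $G$-homotopy equivalent to $\tX^r_k$,
relative to $\tX^r_{n,k}$. Thus the pair $(\tX^r_k/G,\tX^r_{n,k}/G)$ has no homology below degree
$\kappa n$. By the transfer, the same holds $p$-locally for $(X^r_k,X^r_{n,k})$.

(c) The complex $X^r_{n,k}$ has dimension at most $rn-1$, so its homology in that degree is free. The
rank is the dimension of the space of invariants in $\tH_{r-1}(S;\R)^{\otimes n}$, and
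$\tH_{r-1}(S;\R)$ is the $r$th exterior power of the standard representation.

(d) Let $C_j$ be the one-point compactification of the set of vectors in $[0,\infty)^k$ with at most
$j$ nonzero coordinates, and let $C_{-1}$ be a point. The unreduced suspension of $X^r_{n,k}$ is
$C_r^{\wedge n}/\cs_k$. For a finite pointed $\cs_k$-complex $T$, let $\omega(T)$ be the Poincar\'e
polynomial of $\tH_*(T/\cs_k)$ in the variable $z$.

Sending the last coordinate to infinity gives an $\cs_{k-1}$-equivariant null-homotopy of
$C_{j-1}\to C_j$. Since $p\nmid k$, the transfer shows that
$(T\wedge C_{j-1})/\cs_k\to(T\wedge C_j)/\cs_k$ is zero in reduced homology. Therefore
$$\omega(T\wedge C_j/C_{j-1})=\omega(T\wedge C_j)+z\,\omega(T\wedge C_{j-1}).$$
Applying this to each of $n$ factors, and summing over all $j_1,\dots,j_n\ge0$, we get
$$\prod_{i}(1+zx_i)\sum\omega\Bigl(\bigwedge_iC_{j_i}\Bigr)\prod_ix_i^{j_i}
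=\sum\omega\Bigl(\bigwedge_iC_{j_i}/C_{j_i-1}\Bigr)\prod_ix_i^{j_i}.$$
Now $\bigvee_jC_j/C_{j-1}=(S^0\vee S^1)^{\wedge k}$. So the wedge of all spaces on the right is
$(\bigvee_{A\subset[n]}S^{|A|})^{\wedge k}$, where $j_i$ counts the smash factors with $i\in A$. Its
orbit space is the wedge of the spaces $\bigwedge_A\bigl((S^{|A|})^{\wedge k_A}/\cs_{k_A}\bigr)$ with
$\sum_Ak_A=k$. Hence the right side is the coefficient of $u^k$ in
$\prod_Ag_{|A|}(u\prod_{i\in A}x_i,z)$, as required. \qed

\medskip
{\bf Note.} For finite $n$ and a prime $p\le r$, we have not determined the $p$-primary torsion of
$X^r_{n,k}$ in the degrees $\kappa n-1\le q\le rn-2$. If $p\nmid k$, part (d) gives the mod $p$
homology in these degrees. If $p\mid k$, we leave that open as well.

\end{document}
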